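\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\M{\mathcal{M}}
\def\V{\mathcal{V}}
\def\N{\mathcal{N}}
\def\J{\mathcal{J}}
\def\Orb{\mathcal{O}}
\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\x{\mathbf{x}}
\def\p{\mathbf{p}}
\def\z{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\mathrm{e}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Recurrence spectrum without conformality]{Recurrence spectrum without conformality or uniform hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\mu$ be a hyperbolic ergodic measure of a $C^{1+\gamma}$ map in any dimension. We show that the points with any prescribed lower and upper recurrence rates form a set of Hausdorff dimension at least $\dim_H\mu$. This extends the theorem of Saussol and Wu on conformal repellers to, among others, all expanding maps and all volume preserving Anosov diffeomorphisms.
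\end{abstract}

\maketitle

\section{Introduction}
Consider a $C^{1+\gamma}$ map $f\colon\M\to\M$, $0<\gamma\le1$, of a closed connected Riemannian manifold with distance $d$. The map may be non-invertible and may have critical points. The first return of $x$ at scale $r$ takes place at time
\[
\tau_r(x)=\inf\{n>0\colon d(f^nx,x)<r\}.
\]
The \emph{recurrence spectrum} assigns to each pair $\alpha\le\beta$ in $[0,\infty]$ the Hausdorff dimension of
\[
E(\alpha,\beta)=\left\{x\in\M\colon
\liminf_{r\to0}\frac{\log\tau_r(x)}{-\log r}=\alpha,\
\limsup_{r\to0}\frac{\log\tau_r(x)}{-\log r}=\beta\right\}.
\]

For an equilibrium state on a locally maximal hyperbolic set, Barreira and Saussol \cite{bs} showed that both rates are almost everywhere equal to the dimension of the measure. The other values are nevertheless taken on large sets. Feng and Wu \cite{fw} found that on a full shift every $E(\alpha,\beta)$ has full dimension, and Saussol and Wu \cite{sw} obtained
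\begin{equation}\label{eq:full}
\dim_H\bigl(E(\alpha,\beta)\cap\Lambda\bigr)=\dim_H\Lambda
\qquad\text{for all }0\le\alpha\le\beta\le\infty
\end{equation}
when $\Lambda$ is a conformal repeller. There are analogues for conformal iterated function systems \cite{ol}, continued fractions \cite{ptw}, $\beta$-transformations \cite{bl} and other normalizations of the return time \cite{kl}. Lau and Shu \cite{ls} gave a version with Bowen balls and topological entropy. Recently Takahasi \cite{ta} treated returns to cylinders for a wide class of subshifts without specification and for piecewise expanding interval maps.

In these works the geometry is conformal, or else balls are replaced by dynamically defined sets. The non-conformal results that we know of, such as \cite{hp,wy}, concern a different problem: the size of the set where $d(f^nx,x)<r_n$ infinitely often. Our main theorem requires neither conformality nor uniform expansion, and it allows contracting directions.

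We call an ergodic probability measure $\mu$ \emph{hyperbolic} if its Lyapunov exponents are finite and nonzero. A point $x$ is \emph{generic} for $\mu$ if the empirical measures of its forward orbit converge to $\mu$. A \emph{full orbit} is a sequence $(x_k)_{k\in\ZZ}$ with $fx_k=x_{k+1}$.

\begin{thm}\label{thm:1}
Let $\mu$ be a non-atomic hyperbolic ergodic measure of the $C^{1+\gamma}$ map $f\colon\M\to\M$. For all $\alpha\le\beta$ in $[0,\infty]$,
\[
\dim_H\{x\in E(\alpha,\beta)\colon x\text{ is generic for }\mu\}\ge\dim_H\mu .
\]
This remains true if $x$ is also required to lie on a full orbit contained in a given neighborhood $\V$ of $\supp\mu$.
\end{thm}

A compact invariant set $\Lambda$ is \emph{locally maximal} if it contains every full orbit lying in some fixed neighborhood of it. Repellers are locally maximal. They include the self-affine sets with strong separation, for which $f$ is a smooth map of the sphere that inverts each contraction near the corresponding piece.

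\begin{thm}\label{thm:2}
If $\Lambda$ is locally maximal, then for all $\alpha\le\beta$ in $[0,\infty]$,
\begin{equation}\label{eq:dyn}
\dim_H\bigl(E(\alpha,\beta)\cap\Lambda\bigr)\ge
\sup\{\dim_H\mu\colon\mu\text{ ergodic, hyperbolic, }\mu(\Lambda)=1\}.
\end{equation}
In particular \eqref{eq:full} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $\Lambda$ is a conformal repeller.
\item[(b)] $\Lambda=\M$ and $f$ has an absolutely continuous hyperbolic ergodic measure. This covers all expanding maps, all volume preserving Anosov diffeomorphisms and all hyperbolic toral endomorphisms.
\item[(c)] $\Lambda\subset\RR^D$ is a self-affine set with strong separation, and either it is a Sierpi\'nski sponge (for instance a Bedford--McMullen carpet) or its linear parts generate a Zariski dense subgroup of $\mathrm{GL}_D(\RR)$.
\item[(d)] $\Lambda$ is a surface repeller with a dominated splitting which is $su$-non-integrable in the sense of \cite{lptx}.
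\end{enumerate}
\end{thm}

Case (a) is the theorem of Saussol and Wu. Zero exponents cannot be allowed in Theorem~\ref{thm:1}: for the product of the doubling map with a badly approximable rotation one has $d(f^nx,x)\ge c/n$, so $E(\alpha,\beta)$ is empty when $\alpha<1$. The supremum in \eqref{eq:dyn} can be smaller than $\dim_H\Lambda$, even for a repeller \cite{ds}, and we do not decide whether \eqref{eq:full} holds in that situation.

We keep the scheme of \cite{fw,sw}, in which copies of the beginning of an orbit are inserted at sparse times. Two of its steps rely on conformality. First, the insertion map is shown to have a H\"older inverse with exponent close to one. Without conformality an insertion alters the directions in which later pieces overlap, and this argument is not available. We use instead a counting estimate that does not depend on these directions (Proposition~\ref{pro:source}). Second, the length of a copy is used to determine the distance of the return. When there are several exponents it does not, and Lemma~\ref{lem:branch} supplies returns at every logarithmic scale.

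Orbit segments are concatenated as in Katok's horseshoe construction \cite{km}, and we use a partition of the kind introduced by Ma\~n\'e \cite{ma}. Expressing dimension through conditional entropies goes back to Ledrappier and Young \cite{ly}. Our use of one finite scale is related to the local entropy averages of Hochman and Shmerkin \cite{hs} and to the semicontinuity of partial entropies \cite{ltty}. For diffeomorphisms with one positive and one negative exponent, the approximation of $\dim_H\mu$ by horseshoes is in \cite{cwz}.

Section~\ref{sec:words} sets up the concatenation, and Section~\ref{sec:source} selects the segments to be concatenated. The theorems are proved in Section~\ref{sec:points}. Three lemmas on charts are deferred to Section~\ref{sec:tec}.

\tableofcontents

\section{Words of orbit segments}\label{sec:words}

Fix $\mu$, $\V$, $\alpha$ and $\beta$ as in Theorem~\ref{thm:1}. Write $s=\dim_H\mu$ and $D=\dim\M$, and let $L\ge2$ be a Lipschitz constant for $f$. Balls are closed. The letter $C$ stands for constants which may depend on the objects fixed so far.

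\subsection{Lyapunov charts}
Let $\chi_1<\dots<\chi_l$ be the exponents of $\mu$, with multiplicities $D_i$, and let $\chi=\min_i|\chi_i|$. Fix $\eps\in(0,\frac14)$ such that the intervals $[\chi_i-\eps\chi,\chi_i+\eps\chi]$ are disjoint. Put $\lambda=\e^{-3\chi/4}$ and take $\kappa>0$ so small that, for all $i$,
\begin{gather}
\e^{\chi_i-\eps\chi}\le\e^{\chi_i-\eps\chi/2}-\kappa,\qquad
\e^{\chi_i+\eps\chi/2}+\kappa\le\e^{\chi_i+\eps\chi},\label{eq:k1}\\
\lambda+2\kappa\le\e^{-\chi/2},\qquad \lambda(\e^{\chi/2}+2\kappa)\le1.\label{eq:k2}
\end{gather}
For $v=(v^1,\dots,v^l)\in\RR^{D_1}\times\dots\times\RR^{D_l}=\RR^D$, let $|v|$ be the largest of the Euclidean norms $|v^i|$. The \emph{type} of $v\ne0$ is
\[
\iota(v)=\max\{i\colon|v^i|=|v|\}.
\]

Let $(X,\nu,T)$ be the natural extension of $(\M,\mu,f)$. Its points are full orbits $\x=(x_k)$ in $\supp\mu$, and $T$ is the shift. We discard invariant null sets without comment. As the exponents are finite, $\log|\det Df|$ is integrable, and so is $\log\|Df^{-1}\|$. The Oseledets--Pesin reduction theorem (see \cite{bp,km}) therefore applies to the derivative cocycle over $T$. It gives measurable linear isomorphisms $\Theta_\x\colon T_{x_0}\M\to\RR^D$ and a measurable function $g\ge1$ with
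\[
\|v\|\le|\Theta_\x v|\le g(\x)\|v\|,\qquad|\log g(T\x)-\log g(\x)|\le\gamma\chi/8,
\]
such that $A_\x=\Theta_{T\x}\circ D_{x_0}f\circ\Theta_\x^{-1}$ preserves each $\RR^{D_i}$ and
\[
\e^{\chi_i-\eps\chi/2}|v|\le|A_\x v|\le\e^{\chi_i+\eps\chi/2}|v|\qquad(v\in\RR^{D_i}).
\]
Moreover the products $A^n_\x=A_{T^{n-1}\x}\cdots A_\x$ satisfy
\begin{equation}\label{eq:osel}
\max_i\ \max_{v\in\RR^{D_i},\,|v|=1}\Bigl|\frac1n\log|A_\x^nv|-\chi_i\Bigr|\longrightarrow0 .
\end{equation}

Put $\Phi_\x=\Theta_\x\circ\exp_{x_0}^{-1}$. Since $Df$ is H\"older, there are $r_0,C_0>0$ such that for $r\le r_0$
\begin{equation}\label{eq:holder}
\|D(\Phi_{T\x}\circ f\circ\Phi_\x^{-1})-A_\x\|\le C_0\,g(\x)\,r^\gamma
\end{equation}
on the convex set $\Phi_\x B(x_0,r)$. Choose $\rho'\le\min(r_0,\frac14)$ so small that $C_0\rho'^{\gamma}\le\kappa/2$, the exponential maps are $\frac32$-Lipschitz on balls of radius $\rho'$, and $B(x,\rho')\subset\V$ for $x\in\supp\mu$. Set $\rho(\x)=\rho'g(\x)^{-1/\gamma}$. One step of $T$ changes $\rho$ by a factor at most $\e^{\chi/8}$.

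Fix $g_*$ with $\nu(g\le g_*)>0$ and put $\rho_*=\rho'g_*^{-1/\gamma}$. Let $\Gamma\subset\{g\le g_*\}$ be a set of positive measure on which the pair $(x_0,\Theta_\x)$ is nearly constant, and let $\Phi_*$ be the chart of one of its points. By the choice of $\Gamma$, the transition maps between $\Phi_*$ and the $\Phi_\x$, $\x\in\Gamma$, can be made as $C^1$-close to the identity as we wish.

\subsection{Segments and itineraries}
A \emph{segment} of length $n\ge1$ is a pair $u=(\x,n)$ with $\x\in\Gamma\cap T^{-n}\Gamma$. Its charts are $\Phi_0=\Phi_n=\Phi_*$ and $\Phi_k=\Phi_{T^k\x}$ for $0<k<n$. We also write
\[
F_k=\Phi_{k+1}\circ f\circ\Phi_k^{-1},\quad A_k=A_{T^k\x},\quad\rho_k=\rho(T^k\x),\quad
\delta_k=\tfrac14\rho_*\e^{-\chi\min(k,n-k)/2}.
\]
Note that $\delta_k\le\rho_k/4$. We fix $\Gamma$ so that every segment has the following properties, where $k<n$ whenever the next chart is involved.
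\begin{enumerate}
\item[(C1)] If $y,y'\in B(x_k,\rho_k)$ and $v=\Phi_ky-\Phi_ky'$, then
\[
\tfrac12d(y,y')\le|v|\le1,\qquad|\Phi_{k+1}fy-\Phi_{k+1}fy'-A_kv|\le\kappa|v| .
\]
\item[(C2)] If $|z|\le\delta_k$ then $d(\Phi_k^{-1}z,x_k)\le2\delta_k$. Moreover $|F_k(0)|\le\kappa\delta_k$.
\end{enumerate}
This is possible because for the charts $\Phi_{T^k\x}$ these properties hold with room to spare, by \eqref{eq:holder}. Replacing the two end charts by $\Phi_*$ is an arbitrarily small $C^1$ change. It affects only $k\in\{0,n-1,n\}$, where $\delta_k\ge\e^{-\chi/2}\rho_*/4$.

\begin{defi}
A piece of orbit $(y_k)$ \emph{stays near} the segment $(\x,n)$ at time $k$ if $d(y_k,x_k)\le\rho_k$. It \emph{follows} the segment if $d(y_k,x_k)\le2\delta_k$ for all $0\le k\le n$. A \emph{word} $P$ is a finite sequence of segments, and its length $|P|$ is the sum of their lengths. An \emph{itinerary} is a two-sided infinite sequence of segments in which one junction, shown by a dot, is placed at time $0$. Staying near and following extend to words and itineraries, the last time of each segment being the first time of the next.
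\end{defi}

The chart at a junction is always $\Phi_*$. Hence for two orbits that stay near the same word the \emph{differences} $v_k=\Phi_ky_k-\Phi_ky'_k$ are well defined. The next three lemmas are proved in Section~\ref{sec:tec}.

\begin{lem}\label{lem:type}
Suppose that two orbits stay near the same word during a time interval $I$. Then either all the $v_k$, $k\in I$, vanish, or none does. In the second case $\iota(v_k)$ is non-decreasing on $I$ and
\[
\chi_{\iota(v_k)}-\eps\chi\le\log\frac{|v_{k+1}|}{|v_k|}\le\chi_{\iota(v_{k+1})}+\eps\chi .
\]
In both cases $|v_k|\le\e^{-\chi N/2}$ whenever $[k-N,k+N]\subset I$.
\end{lem}

\begin{lem}\label{lem:shadow}
Each itinerary is followed by exactly one full orbit, and this orbit lies in $\V$.
\end{lem}

We denote by $\pi$ the map that sends an itinerary to the point of this orbit at time $0$.

\begin{lem}\label{lem:sharp}
Let $\Gamma'\subset\Gamma$ be a set on which \eqref{eq:osel} holds uniformly. Suppose that two orbits follow a segment $(\x,n)$ with $\x\in\Gamma'$, and that $v_0,\dots,v_n$ all have type $i$. Then $\log(|v_n|/|v_0|)=n\chi_i+o(n)$, where the error is uniform in $\x$ and in the orbits.
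\end{lem}

\section{Segments that carry the dimension of the measure}\label{sec:source}

We look for families of segments in which only a small proportion can start along a strongly expanded direction, or end along a strongly contracted one. The rates $\theta_m$ below measure these proportions, and together they account for the dimension of $\mu$.

\begin{prop}\label{pro:source}
There exist $t>0$, an integer $b\ge1$, numbers $\theta_m\ge0$ $(1\le|m|\le b)$ with
\begin{equation}\label{eq:theta}
\sum_m\theta_m\ge(s-C_1\eps)\,t,\qquad C_1=1+20/\chi,
\end{equation}
an infinite set $\N\subset\NN$ with bounded gaps, and nonempty finite sets $W_n$ $(n\in\N)$ of segments of length $n$, with the following properties.
\begin{enumerate}
\item[(i)] The empirical measures of the pieces of orbit that follow elements of $W_n$ tend to $\mu$ uniformly as $n\to\infty$.
\item[(ii)] All the segments start in one set $\Gamma'$ as in Lemma~\ref{lem:sharp}.
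\item[(iii)] Let $1\le|m|\le b$ and $U\subset W_n$, and for each $u\in U$ let $(y_k^u)_{0\le k\le n}$ be a piece of orbit that follows $u$. Put $k_*=0$ if $m>0$ and $k_*=n$ if $m<0$. Suppose that for all $u,u'\in U$ the vector $v=\Phi_*y^u_{k_*}-\Phi_*y^{u'}_{k_*}$ satisfies
\begin{equation}\label{eq:alt}
|v|\le\e^{-n^2}\qquad\text{or}\qquad m\chi_{\iota(v)}\ge(1+4\eps)t .
\end{equation}
Then $\#U\le\e^{-n\theta_m}\#W_n$.
\end{enumerate}
\end{prop}

The proof takes up the rest of this section.

\subsection{A coding of finite entropy}
For each $R\ge1$ take a Borel partition of $\M$ into at most $\e^{CR}$ sets of diameter at most $\frac12\rho_*(L\e^{\chi/8})^{-R}$. For $\x\in\Gamma$, let $\zeta(\x)$ record the first return time $R$ of $\x$ to $\Gamma$ and the element of the $R$-th partition that contains $x_0$. The return time is integrable by Kac's lemma, so $\zeta$ has finite entropy. If $\zeta(\x)=\zeta(\x')$, then $d(x_k,x_k')\le\frac12\rho(T^k\x)$ for $0\le k\le R$.

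Let $T_\Gamma$ be the first return map. Put $\xi=(\zeta,\zeta\circ T_\Gamma^{-1})$ on $\Gamma$, and let $\xi$ take one extra value off $\Gamma$. Write $\xi_k=\xi\circ T^k$ and $\xi_I=(\xi_k)_{k\in I}$. We have $H(\xi)<\infty$, and we denote by $h$ the entropy of the process $(\xi_k)$. The symbol at a visit to $\Gamma$ describes both adjacent excursions. Hence, if the interval $I$ contains a visit of $\x$ to $\Gamma$,
\begin{equation}\label{eq:name}
\xi_I(\x)=\xi_I(\x')\ \Longrightarrow\ d(x_k,x'_k)\le\tfrac12\rho(T^k\x)\ \text{ for all }k\in I .
\end{equation}

\subsection{Entropy at one scale}
Let $t$ be large and $b=\lceil4t/\chi\rceil$. In this subsection the constants do not depend on $t$. Embed $\M$ smoothly in a Euclidean space and consider a grid of cubes of side $\e^{-t}$. Let $Z$ be the set of $x\in\M$ such that $B(x,\e^{-(1+\eps)t})$ meets more than one cube. By averaging over the translates of the grid, we can choose it so that $\mu(Z)\le C\e^{-\eps t}$. Let $Y(\x)$ be the cube containing $x_0$.

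Since $\mu B(fx,Lr)\ge\mu B(x,r)$, the lower pointwise dimension of $\mu$ does not increase along orbits. By ergodicity it is almost everywhere constant, hence equal to $s$. Fatou's lemma gives
\begin{equation}\label{eq:HY}
H(Y)\ge st-o(t).
\end{equation}
With probability tending to one, $\x$ visits $\Gamma$ both in $[-b,-b/2]$ and in $[b/2,b]$. This event is determined by $\xi_{[-b,b]}$. When it occurs, apply \eqref{eq:name} and Lemma~\ref{lem:type} to the segment of $\x$ between two such visits. We find that every $\x'$ with the same value of $\xi_{[-b,b]}$ has $d(x_0,x_0')\le2\e^{-t}$, which leaves a bounded number of values for $Y$. In any case $Y$ takes at most $\e^{Ct}$ values. Thus
\begin{equation}\label{eq:HYxi}
H(Y\mid\xi_{[-b,b]})=o(t).
\end{equation}

Put $I_m=[0,m-1]$ for $0\le m\le b$ and $I_m=[m+1,b]$ for $-b\le m<0$, and let $H_m=H(\xi_m\mid Y,\xi_{I_m})$. The chain rule, \eqref{eq:HY} and \eqref{eq:HYxi} give
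\[
\begin{split}
\sum_{m=-b}^bH_m=H(\xi_{[-b,b]}\mid Y)
&=H(\xi_{[-b,b]})+H(Y\mid\xi_{[-b,b]})-H(Y)\\
&\le2bh-st+o(t).
\end{split}
\]
Define $\theta_m=\max(0,h-H_m-2\eps)$ for $1\le|m|\le b$. Then $\sum\theta_m\ge st-o(t)-4b\eps$, so \eqref{eq:theta} holds for large $t$.

Let $\eta_m=(Y,\xi_{I_m})\circ T^{-m}$. Denote by $p$ the law of $\xi_0$ and by $p_m(\cdot\mid\eta_m)$ its conditional law given $\eta_m$. Consider the nonnegative functions
\[
\varphi=-\log p(\xi_0),\qquad
\varphi_m=-\log p_m(\xi_0\mid\eta_m)+1_Z(x_{-m})\,\varphi .
\]
As $\varphi$ is integrable and $\mu(Z)\to0$, for large $t$ we have
\begin{equation}\label{eq:phim}
\int\varphi_m\,d\nu\le H_m+\eps/2\qquad(1\le|m|\le b).
\end{equation}
We now fix $t$ such that \eqref{eq:theta} and \eqref{eq:phim} hold and $4C_2\e^{-\eps t}\le1$, where $C_2=\exp\max_i|\chi_i|$.

\subsection{Choosing and counting the segments}
By Egorov's theorem there is a set $\Gamma'\subset\Gamma$ of positive measure on which the following limits are uniform: \eqref{eq:osel}, the convergence of the empirical measures of $x_0$ to $\mu$, the Birkhoff limits of $\varphi$ and of each $\varphi_m$, and the Shannon--McMillan--Breiman limit for $\xi$. By Khintchine's recurrence theorem the set
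\[
\N=\{n\ge1\colon\nu(\Gamma'\cap T^{-n}\Gamma')\ge\nu(\Gamma')^2/2\}
\]
has bounded gaps. We shall freely remove finitely many of its elements.

Call $\xi_{[0,n]}(\x)$ the \emph{name} of $(\x,n)$. Among the segments $(\x,n)$ with $\x\in\Gamma'\cap T^{-n}\Gamma'$, choose one for each name that occurs, and let $W_n$ be the set of those chosen. For large $n\in\N$ the Shannon--McMillan--Breiman estimate shows that $W_n$ is finite and $\#W_n\ge\e^{n(h-\eps)}$. Property (ii) is clear. Property (i) follows from the choice of $\Gamma'$ and the decay of $\delta_k$ away from the ends. For (iii) it suffices to prove
\begin{equation}\label{eq:U}
\#U\le\e^{n(H_m+\eps)}.
\end{equation}

We read names from left to right if $m>0$, and from right to left if $m<0$. The positions read before $j$ thus form the interval $I=[0,j-1]$ or $I=[j+1,n]$. Say that $j$ is \emph{good} for $(\x,n)$ if $\sqrt n\le j\le n-\sqrt n$ and $x_{j-m}\notin Z$.

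\begin{lem}\label{lem:predict}
Let $n$ be large and $U$ be as in {\rm(iii)}. Suppose that $u=(\x,n)$ and $u'=(\x',n)$ belong to $U$, that their names agree on $I$, and that $j$ is good for $u$. Then $\eta_m(T^j\x)=\eta_m(T^j\x')$.
\end{lem}
\begin{proof}
The variable $\eta_m(T^j\x)$ consists of the cube containing $x_{j-m}$ and of the symbols at the positions $j-m+I_m$. For $\sqrt n\ge2b$ these positions lie in $I$, and so does $j-m$. Only the cubes need to be compared.

The interval $I$ contains $k_*$, which is a visit to $\Gamma$. By \eqref{eq:name} we have $d(y_k^{u'},x_k)\le2\delta_k+\rho_k/2\le\rho_k$ on $I$. So both $y^u$ and $y^{u'}$ stay near $u$ during $I$, and Lemma~\ref{lem:type} applies to their differences, with $v_{k_*}=v$.

In the first case of \eqref{eq:alt} we get $|v_{j-m}|\le\e^{Cn-n^2}$. In the second case $\chi_{\iota(v)}$ has the sign of $m$. If $m>0$, all the types on $I$ are at least $\iota(v)$, and $|v_{j-1}|\le1$. If $m<0$, they are at most $\iota(v)$, and $|v_{j+1}|\le1$. For either sign,
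\[
|v_{j-m}|\le\exp\bigl(-(|m|-1)(1-\eps)|\chi_{\iota(v)}|\bigr)\le C_2\,\e^{-(1+2\eps)t}.
\]
Hence $|v_{j-m}|\le\frac14\e^{-(1+\eps)t}$ in both cases when $n$ is large. Also $\delta_{j-m}\le\rho_*\e^{-\chi(\sqrt n-b)/2}$. So for large $n$
\[
d(x_{j-m},x'_{j-m})\le2|v_{j-m}|+4\delta_{j-m}\le\e^{-(1+\eps)t}.
\]
Since $x_{j-m}\notin Z$, the two points lie in the same cube.
\end{proof}

Now draw a random name, one symbol at a time, in the order of reading. Let $j$ be the next position. If the symbols already drawn agree with the name of some $(\x,n)\in U$ for which $j$ is good, use the law $p_m(\cdot\mid\eta_m(T^j\x))$. Otherwise use the law $p$. In the first case, Lemma~\ref{lem:predict} says that all elements of $U$ compatible with the symbols already drawn have the same value of $\eta_m\circ T^j$. In particular the rule is well defined.

Let $(\x,n)\in U$. If $\sqrt n\le j\le n-\sqrt n$, the $j$-th symbol of its name has conditional probability at least $\exp(-\varphi_m(T^j\x))$, because the law $p$ can be used only when $x_{j-m}\in Z$. At the other positions this probability is $\exp(-\varphi(T^j\x))$. The sum of $\varphi(T^j\x)$ over those other positions is $o(n)$, by the uniform convergence of the Birkhoff averages. By \eqref{eq:phim}, each name from $U$ therefore has probability at least $\e^{-n(H_m+\eps)}$ when $n$ is large. These names are distinct, so \eqref{eq:U} follows. This proves Proposition~\ref{pro:source}.

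\section{Points with prescribed recurrence}\label{sec:points}

Fix a segment $a$. By the uniqueness in Lemma~\ref{lem:shadow}, the itinerary $a^\infty.a^\infty$ is followed by a periodic orbit $\Orb$. We have $\mu(\Orb)=0$. By Proposition~\ref{pro:source}(i), after removing finitely many elements of $\N$, there is $\delta_*>0$ with the following property.
\begin{enumerate}
\item[(O)] Every piece of orbit that follows an element of some $W_n$ contains a point at distance more than $2\delta_*$ from $\Orb$.
\end{enumerate}

\subsection{Branching at a given distance}
Call a sequence of words $(P_q)$ \emph{regular} if $|P_q|\to\infty$, the longest segment of $P_q$ has length $o(|P_q|)$, and for each $n'$ the segments from $\bigcup_{n\ge n'}W_n$ fill a proportion of $P_q$ that tends to one.

\begin{lem}\label{lem:branch}
There are an exponent $\chi_*>0$ and two words $w,w'$ such that, for every regular sequence $(P_q)$,
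\begin{align}
\log d\bigl(\pi(\p.P_q\z),\pi(\p.P_q\z')\bigr)&\le-\chi_*|P_q|+o(|P_q|),\label{eq:up}\\
\log d\bigl(\pi(\p.P_qw\z),\pi(\p.P_qw'\z')\bigr)&\ge-\chi_*|P_q|-o(|P_q|),\label{eq:low}
\end{align}
uniformly in the past $\p$ and in the futures $\z,\z'$.
\end{lem}
\begin{proof}
Consider all pairs of itineraries with the same past and with different images under $\pi$. By (O), one such pair is $a^\infty.a^\infty$ and $a^\infty.ua^\infty$ with $u\in W_n$. Let $i_*$ be the smallest type of $v_0$ among these pairs, and put $\chi_*=\chi_{i_*}$. If $\chi_*$ were negative, Lemma~\ref{lem:type} would give $|v_{-k}|\to\infty$, in contradiction with (C1). So $\chi_*>0$.

For \eqref{eq:up} we may assume that the two points differ. The types on $[0,|P_q|]$ are then at least $i_*$. Since the type is monotone, it is constant on all but at most $l-1$ segments of $P_q$. Apply Lemma~\ref{lem:sharp} to the long segments from $\bigcup W_n$ on which it is constant, and Lemma~\ref{lem:type} to the others. By regularity,
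\[
\log\bigl(|v_{|P_q|}|/|v_0|\bigr)\ge\chi_*|P_q|-o(|P_q|).
\]
As $|v_{|P_q|}|\le1$, this gives \eqref{eq:up}.

Now take a pair for which the type is $i_*$. The nonzero vectors of type at most $i_*$ form an open set. By the last assertion of Lemma~\ref{lem:type}, we can therefore cut out of this pair finite words $c,w_0,w_0'$, and find $c_*>0$, with the following property. For any itineraries $\cdots c.w_0\cdots$ and $\cdots c.w_0'\cdots$, the difference at time $0$ has norm at least $c_*$ and type at most $i_*$.

Put $w=cw_0$ and $w'=cw_0'$. For the two orbits in \eqref{eq:low}, the difference at time $|P_q|+|c|$ has norm at least $c_*$ and type at most $i_*$. Hence $v_0\neq0$, and its type is at least $i_*$ by minimality. So the type equals $i_*$ on all of $[0,|P_q|+|c|]$. The same use of Lemmas~\ref{lem:type} and~\ref{lem:sharp} now gives $\log(c_*/|v_0|)\le\chi_*|P_q|+o(|P_q|)$. Since $\Phi_*$ is Lipschitz, \eqref{eq:low} follows.
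\end{proof}

\subsection{Inserting the returns}
We first choose a non-decreasing sequence $(\sigma_q)$ with
\begin{equation}\label{eq:sigma}
q^{2/3}\le\sigma_q\le q^2,\qquad
\liminf_{q\to\infty}\frac q{\sigma_q}=\alpha,\qquad\limsup_{q\to\infty}\frac q{\sigma_q}=\beta .
\end{equation}
Let $\sigma_q^-$ and $\sigma^+_q$ be the points of $[q^{2/3},q^2]$ nearest to $q/\beta$ and to $q/\alpha$, with $q/0=\infty$ and $q/\infty=0$. Take $1=q_1<q_2<\cdots$ with $\sigma^-_{q_{i+1}-1}\ge\sigma^+_{q_i}$. Then $\sigma_q=\max(\sigma_q^-,\sigma^+_{q_i})$, for $q_i\le q<q_{i+1}$, satisfies \eqref{eq:sigma}.

For $j\in\ZZ$ let $n_j$ be the least element of $\N$ which is at least $\sqrt{\log(1+|j|)}$. Thus $n_j=\sqrt{\log(1+|j|)}+O(1)$. Put $\Omega=\prod_{j\in\ZZ}W_{n_j}$. Fix $q_0$ such that $q^2/\chi_*\le q^3<\e^q$ for $q\ge q_0$.

\begin{defi}\label{def:Pi}
Let $\omega=(u_j)\in\Omega$ and $\bar u_j=u_j\,a^{\lceil n_j^{2/3}\rceil}$. The itinerary of $\omega$ is obtained from $\cdots\bar u_{-1}.\bar u_0\bar u_1\cdots$ by inserting, for each $q\ge q_0$, a word $V_q$ just before $\bar u_{\lceil\e^q\rceil}$. These words are defined recursively.

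Let $Q_q=\bar u_{-q^3}\cdots\bar u_{-1}$, and let $P_q'$ be the part of the itinerary from time $0$ to the end of $\bar u_{q^3}$. It contains only insertions of index less than $q$. Let $P_q$ be the shortest prefix of $P'_q$ which ends with one of the original words $\bar u_j$ and has length at least $\sigma_q/\chi_*$. Put
\[
z_q=\pi(a^\infty Q_q.P'_qa^\infty),\qquad y_q=\pi(a^\infty Q_q.P_qw_qa^\infty),
\]
where $w_q\in\{w,w'\}$ is chosen to maximize $d(y_q,z_q)$, and $w_q=w$ in case of a tie. Then
\[
V_q=Q_q\,P_q\,w_q\,a^{q^3}.
\]
We call $Q_qP_q$ the \emph{core} of $V_q$, and we let $\ell_q$ be the time at which this copy of $P_q$ starts. Finally $(x_k)$ denotes the orbit that follows the itinerary of $\omega$, and $\Pi(\omega)=x_0$.
\end{defi}

By induction, $V_q$ depends only on the $u_j$ with $|j|\le q^3$. It is made of copies of these segments, of $a$, and of the segments of $w$ and $w'$. Moreover
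\[
|V_q|\le Cq^3\sqrt{\log q}+\sum_{q'\le3\log q}|V_{q'}|,
\]
whence $|V_q|=O(q^4)$. The original segments $u_j$, as opposed to their copies, will be called \emph{free}. The bound on $|V_q|$ gives the following facts, uniformly in $\omega$.
\begin{enumerate}
\item[(F1)] The free segments cover all but $o(N)$ of the times in $[-N,N]$.
\item[(F2)] For large $N$, every subinterval of $[0,N]$ of length $C\log^4N$ contains a whole free segment.
\item[(F3)] The times $m$ covered by $V_q$ satisfy $\log m\sim q$.
\end{enumerate}
It follows that $(P_q)$ is regular and that $|P_q|\sim\sigma_q/\chi_*$. By (F1) and Proposition~\ref{pro:source}(i), the point $x_0$ is generic for $\mu$. In particular it is not periodic.

\subsection{The points have the required rates}
Fix $\omega\in\Omega$.

\begin{lem}\label{lem:planned}
We have $-\log d(x_{\ell_q},x_0)\sim\sigma_q$.
\end{lem}
\begin{proof}
By \eqref{eq:low} and the triangle inequality, the choice of $w_q$ ensures that $d(y_q,z_q)\ge\e^{-\sigma_q(1+o(1))}$. The opposite bound is \eqref{eq:up}. By Lemma~\ref{lem:type}, both $d(x_0,z_q)$ and $d(x_{\ell_q},y_q)$ are at most $2\e^{-\chi q^3/2}$. This is negligible because $\sigma_q\le q^2$.
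\end{proof}

\begin{lem}\label{lem:other}
As $m\to\infty$ outside the set $\{\ell_q\}$, we have $-\log d(x_m,x_0)\le C\sqrt{\log m}$.
\end{lem}
\begin{proof}
A \emph{run} is an interval of times covered by consecutive copies of $a$. Say that $m\in\ZZ$ is \emph{$K$-marked} if $[m,m+K]$ contains a run of length at least $\sqrt K$.

\emph{Step 1.} There is $K_0$ such that
\begin{equation}\label{eq:marked}
d(x_m,x_0)\ge\delta_*L^{-K}\qquad\text{if $m$ is $K$-marked and $K\ge K_0$.}
\end{equation}
Indeed, by Lemma~\ref{lem:type} the orbit is within $\delta_*$ of $\Orb$ throughout a run, except for a bounded number of times at each end. If the inequality fails, then $d(x_{m+k},x_k)<\delta_*$ for $0\le k\le K$. So $x_k$ is within $2\delta_*$ of $\Orb$ for $\sqrt K-O(1)$ consecutive times $k\in[0,K]$. For large $K$ this contradicts (F2) and (O). We also take $K_0\ge\sqrt{K_0}+|w|+|w'|$.

\emph{Step 2.} There is $m_0$ such that every $m\in\ZZ$ with $|m|\ge m_0$ is $K$-marked for some $K\ge K_0$, where
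\[
K\le C\log^4|m|\ \text{ if $m$ is in a core},\qquad K\le C\sqrt{\log|m|}\ \text{ otherwise.}
\]
If $m$ is in the core of $V_q$, take $K=|V_q|$ and use the final run $a^{q^3}$. Let $m$ be outside the cores. Suppose that it lies in a free segment $u_j$, or at most $K_0$ steps before one, or at most $K_0$ steps before the first segment $u_j$, $j=-q^3$, of a core. Then $|j|$ is large, and the run that follows this segment shows that $K=2n_j$ works. In the remaining cases $m$ lies in the word $w_q$ of some $V_q$, or in a run at distance more than $K_0$ from its right end. Then $K=K_0$ works.

\emph{Step 3.} By \eqref{eq:marked} and Step 2, it remains to treat the times $m=\ell_q+m'$ in the core of $V_q$, with $m'\neq0$ and $q$ large. Here $|m'|=O(q^4)$, and the core is the translate by $\ell_q$ of the part $Q_q.P_q$ of the itinerary.

If $|m'|<m_0$, then $x_{\ell_q+m'}\to x_{m'}$ as $q\to\infty$, by Lemma~\ref{lem:type}. Since $x_0$ is not periodic, $x_{m'}\ne x_0$. So $d(x_m,x_0)$ is bounded below.

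If $|m'|\ge m_0$, then $m'$ is $K$-marked with $K_0\le K\le C\log^4q$. When $[m,m+K]$ lies in the core, $m$ is $K$-marked too. Otherwise the final run of $V_q$ starts at most $K+|w_q|$ steps after $m$, and $m$ is $\lceil\sqrt q\rceil$-marked. In both cases \eqref{eq:marked} and (F3) give the result.
\end{proof}

Let $G(m)=-\log\min_{1\le k\le m}d(x_k,x_0)$. The sequence $\sigma_q$ is non-decreasing and $\sqrt q=o(\sigma_q)$. So the last two lemmas give $G(m)\sim\sigma_q$ for $\ell_q\le m<\ell_{q+1}$, while $\log m\sim q$ in this range. By \eqref{eq:sigma}, the lower and upper limits of $\log m/G(m)$ are $\alpha$ and $\beta$.

Now $\tau_r(x_0)\le m$ if and only if $G(m)>-\log r$. For small $r$ and $m=\tau_r(x_0)$ this gives
\[
\frac{\log m}{G(m)}\le\frac{\log\tau_r(x_0)}{-\log r}\le\frac{\log m}{G(m-1)} ,
\]
so both recurrence rates lie in $[\alpha,\beta]$. The radii $r=\e^{1-G(m)}$, for which $\tau_r\le m$, and $r=\e^{-G(m)}$, for which $\tau_r>m$, show that both endpoints are attained. We have proved that
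\begin{equation}\label{eq:incl}
\Pi(\Omega)\subset E(\alpha,\beta).
\end{equation}

\subsection{The points form a set of large dimension}
Let $\PP$ be the product of the uniform measures on the sets $W_{n_j}$. The map $\Pi$ is continuous by Lemma~\ref{lem:type}.

\begin{prop}\label{pro:ball}
Uniformly over the balls $B$ of radius $\e^{-S}$, as $S\to\infty$,
\[
\PP(\Pi^{-1}B)\le\e^{-s_\eps S+o(S)},\qquad s_\eps=\frac{1-2\eps}{1+4\eps}\,(s-C_1\eps).
\]
\end{prop}
\begin{proof}
Put
\[
J=\frac{(1-2\eps)S}{(1+4\eps)t}.
\]
Let $N_j$ be the time at which the free segment $u_j$ starts if $j\ge0$, and the time at which it ends if $j<0$. We condition on the segments $u_j$ with $|j|\le\sqrt S$. For large $S$ they determine every $V_q$ with $\e^q\le bJ$. Hence they determine the set
\[
\J=\{j\colon|j|>\sqrt S,\ |N_j|\le bJ\}
\]
and the times $N_j$, $j\in\J$. For $j\in\J$ let $m_j$ be the integer with the sign of $j$ and with $|m_j|=\lceil|N_j|/J\rceil$, so that $1\le|m_j|\le b$. Let $\Omega_B$ be the set of $\omega\in\Pi^{-1}B$ with the given central coordinates.

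Take $j\in\J$ and fix also the coordinates $u_i$ with $i$ strictly between $0$ and $j$. Let $U$ be the set of values of $u_j$ which then occur in $\Omega_B$. For each of them choose one corresponding $\omega$. Any two of the resulting orbits follow the same word between the times $0$ and $N_j$, and $|v_0|\le C\e^{-S}$. By Lemma~\ref{lem:type}, for either sign of $j$, the vector $v=v_{N_j}$ is zero or satisfies
\[
|v|\le C\exp\bigl(-S+N_j\chi_{\iota(v)}+\eps|N_j\chi_{\iota(v)}|\bigr).
\]
If $N_j\chi_{\iota(v)}\le(1-2\eps)S$, then $|v|\le C\e^{-\eps S}$. This is at most $\e^{-n_j^2}$, since $n_j^2=O(\log S)$. If $N_j\chi_{\iota(v)}>(1-2\eps)S$, then
\[
m_j\chi_{\iota(v)}\ge N_j\chi_{\iota(v)}/J\ge(1+4\eps)t .
\]
Thus \eqref{eq:alt} holds, and Proposition~\ref{pro:source}(iii) gives $\#U\le\e^{-n_j\theta_{m_j}}\#W_{n_j}$.

Use this bound successively, moving away from $0$, to count the possible strings $(u_j)_{j\in\J,\,j>0}$ in $\Omega_B$. Count the strings $(u_j)_{j\in\J,\,j<0}$ separately in the same way. Multiplying the two counts, we see that the conditional probability of $\Omega_B$ is at most $\exp(-\sum_{j\in\J}n_j\theta_{m_j})$. By (F1), for each of the $2b$ values of $m$,
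\[
\sum_{j\in\J,\ m_j=m}n_j=J+o(S).
\]
So by \eqref{eq:theta} the conditional probability is at most $\exp(-J(s-C_1\eps)t+o(S))$. Averaging over the central coordinates completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The points of $\Pi(\Omega)$ are generic for $\mu$. They lie on full orbits in $\V$ by Lemma~\ref{lem:shadow}, and they belong to $E(\alpha,\beta)$ by \eqref{eq:incl}. Proposition~\ref{pro:ball} and the mass distribution principle give $\dim_H\Pi(\Omega)\ge s_\eps$. Since $C_1$ does not depend on $\eps$, we have $s_\eps\to\dim_H\mu$ as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Atomic ergodic measures have dimension zero. For the others, apply Theorem~\ref{thm:1} with a neighborhood $\V$ in which $\Lambda$ is maximal. This proves \eqref{eq:dyn}. In each of the listed cases the supremum in \eqref{eq:dyn} is known to equal $\dim_H\Lambda$, as we now recall.

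In (a) it is attained at an ergodic equilibrium state of $-\dim_H(\Lambda)\log\|Df\|$, by Bowen's formula. In (b) it is attained at the absolutely continuous measure, whose existence and ergodicity in the three examples are classical.

In (c), a Sierpi\'nski sponge carries an ergodic measure of full dimension \cite{kp}. In the Zariski dense case, Li, Pan and Zhang \cite[Theorems 1.1 and 1.2]{lpz}, using \cite{ms}, show that $\dim_H\Lambda$ is the supremum of the dimensions of self-affine measures of subsystems of iterates. Averaging the images of such a measure under $f$ gives an ergodic measure of the same dimension.

In (d), the proof of \cite[Theorem B]{lptx} produces ergodic measures whose dimensions tend to $\dim_H\Lambda$.
\end{proof}

\section{Proofs of the lemmas on charts}\label{sec:tec}

\begin{proof}[Proof of Lemma~\ref{lem:type}]
If $v_k=0$ the two points coincide, so $v_{k+1}=0$. Let $v_k\ne0$ and $i=\iota(v_k)$. By (C1) and \eqref{eq:k1},
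\[
|v_{k+1}^i|\ge\e^{\chi_i-\eps\chi}|v_k|,\qquad|v_{k+1}^{i'}|\le\e^{\chi_{i'}+\eps\chi}|v_k|\quad\text{for every }i'.
\]
Hence $v_{k+1}\neq0$, and $|v_{k+1}^{i'}|<|v_{k+1}^i|$ for $i'<i$. So $\iota(v_{k+1})\ge i$, and the two growth bounds follow.

Suppose that $[k-N,k+N]\subset I$. If $\chi_i>0$ then $1\ge|v_{k+N}|\ge\e^{(1-\eps)\chi N}|v_k|$. If $\chi_i<0$ then $|v_k|\le\e^{-(1-\eps)\chi N}|v_{k-N}|$, and $|v_{k-N}|\le1$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shadow}]
The itinerary defines $F_k$, $A_k$ and $\delta_k$ for all $k\in\ZZ$, and $\e^{-\chi/2}\le\delta_{k+1}/\delta_k\le\e^{\chi/2}$. By (C1) and (C2), on the ball $|z|\le\delta_k$ the map $R_k=F_k-A_k$ is $\kappa$-Lipschitz and bounded by $2\kappa\delta_k$.

Write $z=(z^-,z^+)$ according to the signs of the exponents; one of the two parts may be absent. The norm of $A_k$ on the first part and that of $A_k^{-1}$ on the second are at most $\lambda$. On the set of sequences with $|z_k|\le\delta_k$ for all $k$, define $z\mapsto\hat z$ by
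\[
\hat z_{k+1}^-=A_kz_k^-+R_k(z_k)^-,\qquad
\hat z_k^+=A_k^{-1}\bigl(z_{k+1}^+-R_k(z_k)^+\bigr).
\]
By \eqref{eq:k2},
\[
|\hat z^-_{k+1}|\le(\lambda+2\kappa)\delta_k\le\delta_{k+1},\qquad
|\hat z_k^+|\le\lambda(\e^{\chi/2}+2\kappa)\delta_k\le\delta_k,
\]
so the set is mapped into itself. In the supremum norm the map has Lipschitz constant at most $\lambda+\kappa<1$. Its fixed point satisfies $z_{k+1}=F_k(z_k)$. Thus $(\Phi_k^{-1}z_k)$ is a full orbit, and it follows the itinerary by (C2). It stays within $\rho'$ of $\supp\mu$, hence in $\V$. Uniqueness follows from the last assertion of Lemma~\ref{lem:type}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sharp}]
By the uniformity in \eqref{eq:osel}, there are numbers $\Delta_n=o(n)$ such that
\[
\bigl|\log|A^k_\x v|-k\chi_i\bigr|\le\Delta_n
\]
for all $\x\in\Gamma'$, $k\le n$ and unit vectors $v\in\RR^{D_i}$. Fix $\vartheta\in(0,\frac12)$ and consider the times $\vartheta n\le k\le(1-\vartheta)n$. For large $n$ the charts at $k$ and $k+1$ are not end charts. Both orbits are within $2\delta_k$ of $x_k$, so \eqref{eq:holder} gives
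\[
|v_{k+1}-A_kv_k|\le C_0\,g(T^k\x)(2\delta_k)^\gamma|v_k|\le C\e^{-3\gamma\chi\vartheta n/8}|v_k^i| .
\]
Here we used $g(T^k\x)\le g_*\e^{\gamma\chi\min(k,n-k)/8}$ and $|v_k|=|v_k^i|$. The vectors $\tilde v_k=(A_\x^k)^{-1}v_k^i$ therefore satisfy
\[
|\tilde v_{k+1}-\tilde v_k|\le C\e^{2\Delta_n-3\gamma\chi\vartheta n/8}|\tilde v_k| .
\]
The factor on the right is exponentially small in $n$, so $\log|\tilde v_k|$ varies by $o(1)$ over our range of times. Hence $\log|v_k|-k\chi_i$ varies there by at most $2\Delta_n+o(1)$. By Lemma~\ref{lem:type}, each of the remaining steps changes this quantity by at most $\eps\chi$. Altogether
\[
\bigl|\log(|v_n|/|v_0|)-n\chi_i\bigr|\le2\Delta_n+(2\vartheta n+2)\eps\chi+o(1).
\]
Since $\vartheta$ is arbitrary, the lemma follows.
\end{proof}

\end{document}
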